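\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=24 true cm, totalwidth=15 true cm]{geometry}

\title{On the error term for the dimension of finite systems of algebraic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\sigma}
\newcommand{\sdim}{\sigma\text{-}\dim}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\maketitle

\begin{abstract}
Wibmer defined the difference dimension $d$ of a system of algebraic difference equations as the limit of $d_i/(i+1)$, where $d_i$ counts the degrees of freedom of a sequence solution up to order $i$. We find the optimal rate of convergence for finite systems. If the system has order $r$ and $d_{r-1}\leq m$, then $d_i-d(i+1)$ is at most a constant times $i$ divided by the $(m-1)$-fold iterated logarithm of $i$. This bound is attained for every $m$ over every difference field. We also determine, up to constant factors, all orders of growth of the error term.
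\end{abstract}

\section*{Introduction}

For a system $F$ of algebraic difference equations, let $d_i(F)$ be the number of terms of order at most $i$ that can be chosen independently in a sequence solution. This sequence is the difference analog of a Hilbert function. M.~Wibmer \cite[Theorem 2.7]{W} proved that
$$\sdim(F)=\lim_{i\to\infty}\frac{d_i(F)}{i+1}$$
always exists. Equivalently, the \emph{error term}
$$e_i(F)=d_i(F)-\sdim(F)(i+1),$$
which is non-negative, is $o(i)$. For infinite systems no better estimate holds (Example~\ref{ex:infinite}). This article is about finite systems.

In the classical situations the error term is eventually constant. This is so for prime difference ideals (\cite[Section 4.2]{Levin}, \cite[Lemma and Definition 4.21]{Hr}) and for perfect ones (\cite[proof of Corollary 3.2]{W}). For tropical recurrences, the corresponding error term is eventually periodic \cite{EG}. One might therefore expect $e_i(F)$ to be bounded whenever $F$ is finite.

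The following system in two unknowns $x,y$ over $\mathbb{Q}$ shows otherwise. With $u=\s(x)-x$, it reads
\begin{equation}\label{eq:intro}
u(u-1)=0,\qquad u(\s(y)-x)=0,\qquad (u-1)\,y\,(y-2\s(y))(y-2\s(y)-1)=0.
\end{equation}
In one step a solution may copy $x$ to $y$ and increase $x$ by one, or it may remove a binary digit from $y$. Once $y$ is zero, its next value is free. Running through $x=0,1,2,\ldots$ gives about $i/\log i$ free values in $i$ steps. Nevertheless, we will see that the difference dimension of (\ref{eq:intro}) is zero.

Our first main result says that, among first order systems in two unknowns, (\ref{eq:intro}) converges as slowly as possible, and that each further dimension costs exactly one more logarithm. Write $\log^{[h]}$ for the $h$-fold iterated logarithm. If $F$ is finite, of order at most $r$, and $d_{r-1}(F)\leq m$ with $r,m\geq1$, then
\begin{equation}\label{eq:main}
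d_i(F)=\sdim(F)(i+1)+O\left(\frac{i}{\log^{[m-1]}i}\right).
\end{equation}
For $n$ unknowns one can always take $m=nr$, and for $m=1$ the error is bounded. The estimate persists when some unknowns are eliminated (Theorem~\ref{theo:rate}). It is optimal for every $m$, over every difference field (Theorem~\ref{theo:sharp}).

Our second main result (Theorem~\ref{theo:types}) is a converse. Up to constant factors, a non-decreasing function is of the form $1+e_i(F)$ with $F$ finite if and only if it is subadditive, upper semicomputable and $O(i/\log^{[h]}i)$ for some $h$. For instance, $i^\alpha$ with $0\leq\alpha<1$ occurs exactly when $\alpha$ is an upper semicomputable real number. We do not classify the sequences $d_i(F)$ up to a bounded \emph{additive} error, but we show that these conditions do not suffice for that (Proposition~\ref{prop:cantor}).

The closest earlier method is that of Ovchinnikov, Pogudin and Scanlon \cite{OPS}. They decide consistency by showing, with degree bounds, that a long partial solution leads to a skew-periodic one. We borrow the idea of passing to more generic partial solutions and closing them up when a subvariety repeats. The use of difference equations to encode computations goes back at least to \cite{PSW}. The shape of our second result is inspired by the recursion theoretic descriptions of invariants of multidimensional subshifts in \cite{HM,Mey}. For the relation between the limit itself and mean dimension, see \cite{Gromov,CWZZ}.

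The article is organized as follows. Section~\ref{sec:sequence} collects basic properties of $d_i(F)$. Section~\ref{sec:rate} proves (\ref{eq:main}), together with the auxiliary fact that the limit is attained along a periodic path. Section~\ref{sec:sharp} constructs the extremal systems, and Section~\ref{sec:types} classifies the orders of growth.

\section{The dimension sequence}\label{sec:sequence}

Here we fix our conventions and record the constraints on $d_i(F)$ that need no geometry.

\subsection{Notation}

We follow the terminology of \cite{W}. The letter $k$ stands for a $\s$-field, that is, a field with an endomorphism $\s$, and $k_0$ is its prime field. We write $k\{y\}=k\{y_1,\ldots,y_n\}$ for the $\s$-polynomial ring and $k\{y\}[i]$ for its subring of elements of order at most $i$. The $\s$-ideal generated by $F\subseteq k\{y\}$ is $[F]$, and we always assume $1\notin[F]$. We put $[F][i]=[F]\cap k\{y\}[i]$ and
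$$d_i(F)=\dim\big(k\{y\}[i]/[F][i]\big).$$

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A \emph{solution} of $F$ is a sequence $a=(a_t)_{t\in\N}$ in $\Omega^n$ on which all elements of $[F]$, viewed as ordinary polynomials, vanish. Let $1\leq n'\leq n$, let $I=[F]\cap k\{y_1,\ldots,y_{n'}\}$, and let $a_t'$ consist of the first $n'$ coordinates of $a_t$. Since every minimal prime of a subring is the contraction of a prime ideal,
\begin{equation}\label{eq:trdeg}
d_i(I)=\max\{\trdeg_k(a'_0,\ldots,a'_i)\mid a\text{ is a solution of }F\}.
\end{equation}
For $n'=n$ this describes $d_i(F)$.

We set $\log x=\max(1,\log_2x)$ and $\exp x=2^x$. Their $h$-fold iterates are $\log^{[h]}$ and $\exp^{[h]}$; for $h=0$ these are the identity. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. An integer valued function $g$ is \emph{upper semicomputable} if $\{(i,\nu)\mid g(i)<\nu\}$ is recursively enumerable.

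\subsection{First properties}

We take three facts from the proofs of Theorem 2.7 and Propositions 2.15 and 2.17 in \cite{W}. The function $N\mapsto d_{N-1}(F)$ is subadditive, so $e_i(F)\geq0$. The numbers $d_i$ add when systems in disjoint sets of unknowns are combined. They do not change when the $\s$-field $k$ is extended.

\begin{ex}\label{ex:infinite}
Let $f\colon\N\to\N$ be non-decreasing and subadditive, with $f(0)=0$ and $f(1)\leq n$. Let $F$ consist, for all $N\geq1$, of the products of $f(N)+1$ distinct variables $\s^t(y_j)$ with $t<N$. A set of variables is algebraically independent modulo $[F]$ if and only if, for every $N$, it has at most $f(N)$ elements in any $N$ consecutive orders. The set $\{\s^t(y_j)\mid j\leq f(t+1)-f(t)\}$ has this property. Hence $d_i(F)=f(i+1)$. In particular, the convergence can be arbitrarily slow for infinite systems.
\end{ex}

\begin{lemma}\label{lemma:usc}
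If $F$ is finite, then $i\mapsto d_i(F)$ is upper semicomputable.
\end{lemma}
\begin{proof}
We may assume that $k$ is generated, as a $\s$-field, by the coefficients of $F$. Then $k$ is the field of fractions of $k_0\{z\}/\p$ for a finite tuple $z$ and a reflexive prime $\s$-ideal $\p$. By the Ritt--Raudenbush basis theorem \cite[Section 2.5]{Levin}, $\p$ is the perfect closure of a finite set, so it is recursively enumerable. The dimension of $k_0\{z\}[i]/\p[i]$ is linear in $i$ for large $i$ \cite[Section 4.2]{Levin}, so it is a computable function of $i$. We can thus compute $\p[i]$, by listing its elements until they generate a prime ideal of that dimension.

It follows that $k$ is a computable field and that $\s$ is computable. By elimination we can compute the dimension of $k\{y\}[i]/\big((F,\ldots,\s^j(F))\cap k\{y\}[i]\big)$. This number is non-increasing in $j$ and equals $d_i(F)$ for large $j$.
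\end{proof}

\section{The rate of convergence}\label{sec:rate}

The goal of this section is the following estimate.

\begin{theo}\label{theo:rate}
Let $r,m\geq1$ and let $F\subseteq k\{y_1,\ldots,y_n\}$ be a finite system of order at most $r$ with $d_{r-1}(F)\leq m$. Let $I=[F]\cap k\{y_1,\ldots,y_{n'}\}$, where $1\leq n'\leq n$. Then
$$e_i(I)=O\big(i/\log^{[m-1]}i\big).$$
In particular, this bound holds for $e_i(F)$.
\end{theo}

\subsection{Paths}

After extending $k$, we may assume that $k$ is algebraically closed and that $\s$ is bijective on $k$. We may also assume $r=1$. Indeed, the usual passage to a first order system replaces $a_t$ by $(a_t,\ldots,a_{t+r-1})$. By (\ref{eq:trdeg}), it preserves $d_i(I)$ and replaces $d_i(F)$ by $d_{i+r-1}(F)$. We keep these assumptions throughout the section and put $d=\sdim(I)$.

For a closed subset $Z$ of an affine space over $k$, let $\s Z$ be obtained by applying $\s$ to the coefficients of its equations. This operation is bijective and preserves inclusions, dimensions and degrees. Let $X\subseteq\A^n$ be defined by $[F][0]$, so that $\dim X\leq m$. Let $\Gamma\subseteq X\times\s X$ be defined by $F$. We put $V_0=X$ and
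$$V_N=\{(a_0,\ldots,a_N)\mid (a_t,a_{t+1})\in\s^t\Gamma\text{ for }0\leq t<N\}\qquad(N\geq1).$$

A \emph{path of length $N$} is an irreducible closed subset $P$ of $V_N$. For $0\leq s\leq t\leq N$, let $P[s,t]$ be $\s^{-s}$ applied to the closure of the projection of $P$ to $(a_s,\ldots,a_t)$. It is a path of length $t-s$. We abbreviate $P[t]=P[t,t]\subseteq X$. We call $P$ a \emph{cycle} if $N\geq1$ and $P[0]=P[N]$.

For a generic point $a$ of $P$, put $\rho(P)=\trdeg_k(a'_1,\ldots,a'_N)$. Then $\rho$ is monotone under inclusion of paths, it is at most $m$ on paths of length one, and
\begin{equation}\label{eq:rho}
\rho(P[0,t])\leq\rho(P[0,s])+\rho(P[s,t]).
\end{equation}

\begin{lemma}\label{lemma:cycle}
Let $P$ be a cycle of length $N$.
\begin{enumerate}
\item There is a solution $a$ of $F$ such that, for all $j\in\N$, the tuple $(a_{jN},\ldots,a_{(j+1)N})$ is a generic point of $\s^{jN}P$ and
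$$\trdeg_k(a_0,\ldots,a_{jN})=\dim P[0]+j(\dim P-\dim P[0]).$$
\item $\rho(P)\leq dN+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a generic point $a_0$ of $P[0]$. Suppose that $a_0,\ldots,a_{jN}$ have been constructed and that $a_{jN}$ is generic in $\s^{jN}(P[0])$. Put $L_0=k(a_{jN})$ and $L=k(a_0,\ldots,a_{jN})$. The function field $M$ of $\s^{jN}P$ is an extension of $L_0$. Embed it into $\Omega$ over $L_0$ so that a transcendence basis of $M/L_0$ stays algebraically independent over $L$. This defines the next $N$ terms. The last of them is generic in $\s^{(j+1)N}(P[N])=\s^{(j+1)N}(P[0])$, so the construction continues. This gives (i).

Every subset of $M$ has the same transcendence degree over $L$ as over $L_0$. Hence $(a'_{jN+1},\ldots,a'_{(j+1)N})$ has transcendence degree at least $\rho(P)-m$ over $L$. By (\ref{eq:trdeg}) we get $j(\rho(P)-m)\leq d_{jN}(I)$. Dividing by $j$ and letting $j\to\infty$ gives (ii).
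\end{proof}

To a path $P$ of length $N$ we attach the function
$$E(t)=\rho(P[0,t])-dt\qquad(0\leq t\leq N).$$
It satisfies $E(0)=0$ and $E(t+1)\leq E(t)+m$. A set $T\subseteq\{0,\ldots,N\}$ is \emph{rising} for $P$ if $E(t)-E(s)>m$ for all $s<t$ in $T$. At the times of a rising set no subvariety can repeat, even after the path has been enlarged:

\begin{lemma}\label{lemma:distinct}
Let $T\subseteq[u,v]$ be rising for $P$, and let $Q$ be a path containing $P[u,v]$. Then the varieties $Q[t-u]$, $t\in T$, are pairwise distinct.
\end{lemma}
\begin{proof}
Let $s<t$ lie in $T$. By (\ref{eq:rho}),
$$\rho(Q[s-u,t-u])\geq\rho(P[s,t])\geq E(t)-E(s)+d(t-s)>d(t-s)+m.$$
So $Q[s-u,t-u]$ is not a cycle, by Lemma~\ref{lemma:cycle}.
\end{proof}

\subsection{Lowering the dimension}

We first show that, at the cost of a constant factor, all growth of $E$ can be seen on a fixed subvariety of smaller dimension.

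\begin{lemma}\label{lemma:first}
There are a closed set $Z_1\subseteq X$ with $\dim Z_1\leq m-1$ and a constant $B>0$ with the following property. Every path $P$ of length $N$ has a rising set $T$ such that $|T|\geq E(N)/B-1$ and $P[t]\subseteq Z_1$ for all $t\in T$.
\end{lemma}
\begin{proof}
Give $X$ and $\Gamma$ their reduced structures. By generic flatness there is a dense open $U\subseteq X$ such that the two projections of $\Gamma$ are flat over $U$ and over $\s U$ respectively. Put $Z_1=X\smallsetminus U$ and $\Gamma^\circ=\Gamma\cap(U\times\s U)$. Let $K$ be the number of irreducible components of $X$.

We claim that if $u<v$ and $E(v)-E(u)\geq2Km$, then $P[t]\subseteq Z_1$ for some $t\in[u,v]$. Suppose not, and put $L=v-u$. The open subset of $V_L$ on which $a_t\in\s^tU$ for all $t$ underlies the fiber product
$$\Gamma^\circ\times_{\s U}\s\Gamma^\circ\times_{\s^2U}\cdots\times_{\s^{L-1}U}\s^{L-1}\Gamma^\circ.$$
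Its projection to each $\s^tU$ is flat, being a composition of base changes of flat maps. It therefore maps generic points of components to generic points of components. An irreducible component $Q$ of $V_L$ that contains $P[u,v]$ meets this open subset. So every $Q[t]$ is a component of $X$. By Lemma~\ref{lemma:distinct}, a rising subset of $[u,v]$ has at most $K$ elements.

On the other hand, put $s_0=u$, and let $s_{j+1}$ be the first time after $s_j$ at which $E$ exceeds $E(s_j)+m$. Then $E(s_j)\leq E(u)+2jm$. Thus $s_0,\ldots,s_K$ exist and form a rising subset of $[u,v]$. This contradiction proves the claim.

Now put $B=(2K+3)m$ and let $j\in\N$ satisfy $(j+1)B\leq E(N)$. Let $v_j$ be the first time with $E(v_j)\geq jB+(2K+1)m$. Let $u_j$ be minimal such that $E\geq jB$ on $[u_j,v_j]$. Then $E(u_j)\leq jB+m$, so the claim gives $t_j\in[u_j,v_j]$ with $P[t_j]\subseteq Z_1$. We have $E(t_j)\geq jB$, and $E<(j+1)B-m$ on $[0,v_j]$. Hence the $t_j$ increase with $j$ and form a rising set.
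\end{proof}

For the further steps we need control of degrees. The degree of a closed set is the sum of the degrees of its irreducible components. We use the following facts from \cite{Heintz}: $\deg(V\cap W)\leq\deg V\cdot\deg W$, and the degree does not increase when one takes the product with an affine space or the closure of a coordinate projection. Put $\delta=\deg\Gamma$.

\begin{lemma}\label{lemma:drop}
Let $D,G\geq1$ be integers and let $Z\subseteq X$ be closed with $\deg Z\leq D$. There is a closed set $Z'\subseteq Z$ such that:
\begin{enumerate}
\item $Z'$ contains no component of $Z$, and $\deg Z'\leq(2\delta)^G8^{D^2}$.
\item If $T$ is rising for a path $P$, then among any $G$ consecutive integers there are at most $D$ elements $t\in T$ with $P[t]\subseteq Z$ and $P[t]\nsubseteq Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $S\subseteq\{0,\ldots,G-1\}$ with $0\in S$ and $|S|=D+1$, put
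$$W_S=\{a\in V_{\max S}\mid a_t\in\s^tZ\text{ for all }t\in S\}.$$
Then $\deg W_S\leq\delta^GD^{D+1}$. Consider all varieties $Q[t]$, where $Q$ is a component of some $W_S$ and $t\in S$. Let $Z'$ be the union of those that are not components of $Z$. Its degree is at most $2^G\delta^G(D+1)D^{D+1}$, and (i) follows.

Suppose that $t_0<\ldots<t_D$ violate (ii), and put $S=\{t_j-t_0\mid0\leq j\leq D\}$. Then $P[t_0,t_D]$ lies in a component $Q$ of $W_S$. The $D+1$ varieties $Q[t_j-t_0]$ are distinct by Lemma~\ref{lemma:distinct}, while $Z$ has at most $D$ components. So $P[t_j]\subseteq Q[t_j-t_0]\subseteq Z'$ for some $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rate}]
Choose a solution that attains $d_N(I)$ in (\ref{eq:trdeg}), and let $P$ be the path with generic point $(a_0,\ldots,a_N)$. Then $e_N(I)\leq E(N)+m$. So it suffices to bound the size of the set $T$ from Lemma~\ref{lemma:first}.

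Let $c\geq1$ be an integer. Define
$$D_1=\max(1,\deg Z_1),\qquad D_{l+1}=(16\delta)^{cD_l^2}.$$
Let $Z_{l+1}$ be obtained from $Z_l$ by Lemma~\ref{lemma:drop} with $D=D_l$ and $G=cD_l$. Inductively, $\deg Z_l\leq D_l$ and $\dim Z_l\leq m-l$. In particular, $Z_{m+1}=\emptyset$. Every $t\in T$ thus satisfies $P[t]\subseteq Z_l$ and $P[t]\nsubseteq Z_{l+1}$ for some $l\leq m$. Therefore
\begin{equation}\label{eq:count}
|T|\leq\sum_{l=1}^mD_l\Big(\frac{N}{cD_l}+1\Big)\leq m\Big(\frac Nc+D_m\Big).
\end{equation}
If $m=1$, the choice $c=N$ gives $|T|\leq1+D_1$.

Let $m\geq2$. Since $D_1$ does not depend on $c$, we have $D_2=\exp(O(c))$. For $l\geq2$ we have $c\leq D_l$ and so $D_{l+1}=\exp(O(D_l^3))$. It follows that $D_m\leq\exp^{[m-1]}(Cc)$, with $C$ independent of $c$ and $N$. For large $N$ choose $c=\lfloor\log^{[m-1]}N/(2C)\rfloor$. Then $D_m\leq\sqrt N$, and (\ref{eq:count}) gives $|T|=O(N/\log^{[m-1]}N)$.
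\end{proof}

\subsection{An extremal cycle}

The next two sections need one fact about the leading term. We now take $n'=n$, so that $d=\sdim(F)$.

\begin{prop}\label{prop:attained}
There is a cycle $P$, of length $N$ say, with $\dim P-\dim P[0]=dN$. In particular, $d$ is rational.
\end{prop}
\begin{proof}
For a path of length $N$ put $w(P)=\dim P-\dim P[0]-dN$. Since $\dim P-\dim P[0]$ is the transcendence degree of a generic point over $k(a_0)$, we have $w(P)\leq w(P[0,t])+w(P[t,N])$. By Lemma~\ref{lemma:cycle}~(i), $w\leq0$ on cycles. Suppose that $w<0$ on all cycles.

Call a closed set $Z\subseteq X$ a \emph{barrier} if there are $C,\varepsilon>0$ such that $w(P)\leq C-\varepsilon N$ for every path $P$ of length $N$ with $P[t]\nsubseteq Z$ for $0<t<N$. Clearly $X$ is a barrier. The empty set is not, because $\dim V_N\geq d_N(F)\geq dN$. Let $Z$ be a minimal barrier, with constants $C,\varepsilon$, and let $Y$ be a component of $Z$.

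For $1\leq N\leq2C/\varepsilon$ consider the components $Q$ of $\{a\in V_N\mid a_0\in Y,\ a_N\in\s^NY\}$. There are finitely many. Hence there is a proper closed subset $Y'$ of $Y$ with two properties:
\begin{itemize}
\item It contains each $Q[0]$ and each $Q[N]$ that differs from $Y$.
\item If $Q[0]=Y$, then the fibers of $Q\to Y$ outside $Y'$ have dimension at most $\dim Q-\dim Y$.
\end{itemize}
Let $Z'\subsetneq Z$ be the union of $Y'$ and the other components of $Z$.

Consider a path $P$ of length $N\geq1$ such that $P[0]$ and $P[N]$ lie in $Z$ but not in $Z'$, and $P[t]\nsubseteq Z$ for $0<t<N$. If $N>2C/\varepsilon$, then $w(P)\leq-\varepsilon N/2$. Otherwise $P$ lies in one of the $Q$ above. This $Q$ must be a cycle, and $w(P)\leq w(Q)<0$. So there is $\varepsilon'\in(0,\varepsilon]$ with $w(P)\leq-\varepsilon'N$ for all such $P$.

Now take any path of length $N$ with $P[t]\nsubseteq Z'$ for $0<t<N$, and cut it at the interior times with $P[t]\subseteq Z$. The last estimate applies to every piece except the first and the last. To those two the barrier property of $Z$ applies. Thus $w(P)\leq2C-\varepsilon'N$. So $Z'$ is a barrier, contradicting the minimality of $Z$.
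\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

This section shows that Theorem~\ref{theo:rate} cannot be improved for any $m$. For $m=1$ there is nothing to prove.

\begin{theo}\label{theo:sharp}
For every $\s$-field $k$ and every $m\geq2$ there is a finite first order system $F$ over $k$ with $d_0(F)\leq m$, $\sdim(F)=0$ and
$$d_i(F)\asymp i/\log^{[m-1]}i.$$
In characteristic zero there is such a system in $m$ unknowns.
\end{theo}

All systems constructed below have coefficients in $k_0$. Their dimension sequences can therefore be computed over $\overline{k_0}$, with $\s$ the identity.

\subsection{Machines}

A \emph{machine} with $m$ registers consists of a finite set of control states and a finite set of \emph{moves} $(q,q',W)$. Here $q,q'$ are control states and $W\subseteq\A^m\times\A^m$ is closed and defined over $\overline{k_0}$. A \emph{run} is an infinite sequence $(q_t,a_t)_{t\in\N}$, with $a_t\in\Omega^m$, such that for every $t$ there is a move $(q_t,q_{t+1},W)$ with $(a_t,a_{t+1})\in W$. There is no initial condition: a run may begin in any control state and with any register values. When we describe a move, registers that are not mentioned keep their values.

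\begin{lemma}\label{lemma:machine}
For every machine that has a run, there is a finite first order system $F$ over $k_0$ such that $d_i(F)$ is the maximum of $\trdeg_{k_0}(a_0,\ldots,a_i)$ over all runs. If $\sdim(F)>0$, then there is a run of infinite transcendence degree in which, for some $N\geq1$, the points $a_0,a_N,a_{2N},\ldots$ are generic points of the same variety over $\overline{k_0}$.
\end{lemma}
\begin{proof}
Identify the control states with distinct elements of $\overline{k_0}$. The union of the moves is then a closed set, defined by finitely many equations over some finite extension $k_0(\eta)$. Replace $\eta$ in these equations by a new unknown $u$. Add the equations $\s(u)=u$ and $\mu(u)=0$, where $\mu$ is the minimal polynomial of $\eta$. The solutions with $u=\eta$ are the runs, and every other solution is the image of one of these under an automorphism of $\Omega$. The first assertion follows from (\ref{eq:trdeg}). The second follows from Proposition~\ref{prop:attained} and Lemma~\ref{lemma:cycle}~(i).
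\end{proof}

If there is just one control state and the moves are defined over $k_0$, then the registers are the only unknowns needed.

\subsection{Stacks}

To count in positive characteristic, we store binary words in a register. The norm argument below is the one used to construct sets of polynomials all of whose compositions are irreducible (cf.\ \cite{FMS,HBM}).

\begin{lemma}\label{lemma:stack}
There are $\theta\in\overline{k_0}$ and non-constant polynomials $\varphi_0,\varphi_1\in\overline{k_0}[x]$ such that the sets $S_w\subseteq\Omega$, defined for binary words $w$ by $S_\emptyset=\{\theta\}$ and $S_{bw}=\varphi_b^{-1}(S_w)$, are pairwise disjoint.
\end{lemma}
\begin{proof}
In characteristic zero take $\theta=1$ and $\varphi_b=(x-b)/2$, and use the uniqueness of binary expansions.

In characteristic $p$, choose an odd prime $\ell\neq p$ and a finite field $K\subseteq\overline{k_0}$ that contains the $\ell$-th roots of unity. Call $x\in\overline{k_0}$ \emph{good} if neither $x$ nor $1-x$ is an $\ell$-th power in $K(x)$. There are $(|K|-1)/\ell+1$ many $\ell$-th powers in $K$, and $0$ and $1$ are among them. So at most $2(|K|-1)/\ell$ elements of $K$ fail to be good. Choose a good $\theta\in K$ and put $\varphi_0=x^\ell$, $\varphi_1=(1-x)^\ell$.

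If $x$ is good and $z^\ell=x$, then $[K(z):K(x)]=\ell$. The norms of $z$ and $1-z$ in this extension are $x$ and $1-x$. Hence $z$ and $1-z$ are good. By induction, every element of $S_w$ is good and has degree $\ell^{|w|}$ over $K$.

Suppose that $z\in S_w\cap S_{w'}$ with $w\neq w'$. Then $|w|=|w'|$, and we take this length to be minimal. The first letters of $w$ and $w'$ then differ. So $z^\ell$ and $(1-z)^\ell$ both lie in the unique subfield of index $\ell$ of $K(z)$. A generator of the corresponding Galois group maps $z$ to $\zeta z$ and $1-z$ to $\zeta'(1-z)$, where $\zeta,\zeta'\neq1$ are $\ell$-th roots of unity. This gives $(\zeta'-\zeta)z=\zeta'-1\neq0$. Hence $z\in K$, a contradiction.
\end{proof}

A register \emph{holds} the word $w$ if its value lies in $S_w$. Of course it need not hold any word. To \emph{pop} $b$ from $x$ is to replace $x$ by $\varphi_b(x)$. To \emph{push} $b$ is to replace $x$ by any $x'$ with $\varphi_b(x')=x$. We read words as binary numbers, with the least significant digit first. The \emph{increment routine} on two registers $(x,y)$ is as follows.
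\begin{enumerate}
\item Set $y=\theta$.
\item Any number of times, in one step each: choose $b$, pop $b$ from $x$ and push $b'$ onto $y$. Here $b'$ is the next digit obtained when $1$ is added to the number being popped. The carry is kept in the control state.
\item Require $x=\theta$.
\item Any number of times: choose $b$, pop $b$ from $y$ and push $b$ onto $x$.
\item Require $y=\theta$.
\end{enumerate}
The routine \emph{overflows} if the final carry is $1$.

Suppose that the routine is executed from beginning to end. By (iii), $x$ initially held the word $w$ that was popped in (ii). By (v) and Lemma~\ref{lemma:stack}, the word popped in (iv) is the one that $y$ held. So in the end $x$ holds the word of length $|w|$ that represents $w+1$ modulo $2^{|w|}$. Conversely, if $x$ holds $w$, the routine can be completed in $2|w|+3$ steps. In every step of the routine, the new register values are algebraic over the old ones.

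\subsection{The extremal systems}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Put $h=m-1$. We describe two machines with registers $x_1,\ldots,x_h,y$, and show first that both have $\s$-dimension zero.

\emph{Arbitrary characteristic.} In a central control state the machine may idle, or it may begin \emph{operation $j$} for some $1\leq j\leq h$. This operation consists of the increment routine on $(x_j,y)$, which must not overflow, followed by one step in which $x_1,\ldots,x_{j-1},y$ take arbitrary values and the machine returns to the central state.

Suppose that a run completes infinitely many operations, and let $j$ be the largest index that occurs infinitely often. From some time on, $x_j$ is changed only by complete increment routines without overflow. This is impossible, since these preserve the length of the word. Hence every run has finite transcendence degree, and $\sdim(F)=0$ by Lemma~\ref{lemma:machine}.

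\emph{Characteristic zero.} There is one control state. The moves are:
\begin{itemize}
\item[$(A)$] replace $y$ by $y/2$ or by $(y-1)/2$;
\item[$(B_j)$] replace $(x_j,y)$ by $(x_j+1,x_j)$ and set $x_1=\ldots=x_{j-1}=\frac12$ \quad $(1\leq j\leq h)$;
\item[$(C)$] provided that $y=0$, give $y$ an arbitrary value;
\item[$(D_j)$] provided that $y=0$ and $x_j=\frac12$, set $x_j=0$ \quad $(1\leq j<h)$.
\end{itemize}
For $m=2$ this is the system (\ref{eq:intro}).

Suppose that $\sdim(F)>0$ and take a run as in Lemma~\ref{lemma:machine}. Infinitely many moves $(C)$ make $y$ transcendental, and between two of them there must be a move of type $B$. Let $j$ be maximal such that $(B_j)$ occurs infinitely often. After all moves $(B_{j'})$ with $j'>j$ have taken place, $(D_j)$ can occur at most once. So eventually $x_j$ is changed only by adding $1$, and this happens infinitely often. Then $x_j$ must be transcendental, because an algebraic coordinate has the same value at all times $0,N,2N,\ldots$. Directly after a late move $(B_j)$, therefore, none of $x_1,\ldots,x_j,y$ is an integer. This condition is preserved by $(A),(B_1),\ldots,(B_j)$, and it excludes all moves of types $C$ and $D$. This is a contradiction.

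For this machine, let \emph{operation $j$} consist of $(B_j)$, the moves $(A)$ that reduce the natural number $y$ to zero, the moves $(D_1),\ldots,(D_{j-1})$, and finally $(C)$.

\emph{The lower bound.} Given $i$, put $l_1=\lceil\log^{[h]}i\rceil$ and $l_{j+1}=2^{l_j}$. Let $x_j$ represent a natural number below $2^{l_j}$, initially zero. In the first machine we use a word of length $l_j$ for this. In both machines, operation $j$ can add one to the $j$-th number, reset the earlier numbers to zero, and write a new transcendental into $y$. It takes at most $Cl_j$ steps, where $C$ depends only on $h$.

We use these operations to count in the mixed base $(2^{l_1},\ldots,2^{l_h})$. At least $2^{l_h}-1\geq i-1$ operations are possible, and afterwards the run can be continued forever by idling or by moves $(A)$. For $j\geq2$, at most $s/2^{l_{j-1}}=s/l_j$ of the first $s$ operations have index $j$. So the first $s$ operations take at most $Cs(l_1+h)$ steps. Therefore
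$$d_i(F)\geq\left\lfloor\frac{i}{C(l_1+h)}\right\rfloor.$$
Since $d_0(F)\leq m$, Theorem~\ref{theo:rate} gives the matching upper bound.
\end{proof}

\section{Orders of growth of the error term}\label{sec:types}

We now prove that the restrictions found so far are the only restrictions on the order of growth of $e_i(F)$. The error term need not be monotone, and condition (ii) below covers all finite systems.

\begin{theo}\label{theo:types}
Let $k$ be a $\s$-field, let $d\geq0$ be a real number, and let $g\colon\{1,2,\ldots\}\to[1,\infty)$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item There is a finite system $F$ over $k$ with $\sdim(F)=d$ and $1+e_i(F)\asymp g(i)$.
\item There is a finite system $F$ over $k$ with $\sdim(F)=d$ and $1+\max_{j\leq i}e_j(F)\asymp g(i)$.
\item The number $d$ is rational, $g(i)=O(i/\log^{[h]}i)$ for some $h\in\N$, and $g\asymp g'$ for some non-decreasing, subadditive, upper semicomputable function $g'$ with positive integer values.
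\end{enumerate}
\end{theo}
\begin{proof}
Since $g$ is non-decreasing, (i) implies (ii). Assume (ii). The bound on $g$ follows from Theorem~\ref{theo:rate}, and $d$ is rational by Proposition~\ref{prop:attained}. Let $q$ be its denominator and put $g'(i)=1+q\max_{j<i}e_j(F)$. As $N\mapsto e_{N-1}(F)$ is subadditive and non-negative, $g'$ is subadditive. It is upper semicomputable by Lemma~\ref{lemma:usc}. Finally, $g'(i)\asymp g'(i+1)\asymp g(i)$. This proves (iii).

Assume (iii). We may suppose that $g=g'$, and we fix $h\geq2$ with $g(i)=O(i/\log^{[h-1]}i)$. It suffices to treat $d=0$. Indeed, if $d=p/q>0$, consider a machine that cycles through $q$ control states and has $p$ registers, which are arbitrary in one state and zero in the others. It has $d_i=p\lceil(i+1)/q\rceil=d(i+1)+O(1)$, and we can add it in separate unknowns.

\medskip\noindent\emph{Counters.} We may allow a move to require $x\neq\theta$. To see this, add a register $\tilde x$, subject at all times to the closed condition that $(x-\theta)\tilde x=1$ or $(x,\tilde x)=(\theta,0)$. The requirement becomes $(x-\theta)\tilde x=1$, and transcendence degrees are not affected.

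A register that holds the word $0^\nu$ now serves as a counter with value $\nu$. Pushing $0$, popping $0$ and comparing with $\theta$ implement increment, decrement and the zero test. So counters that have been initialized to $\theta$ faithfully simulate any deterministic counter machine. Since $g$ is upper semicomputable, there is a deterministic counter machine $\mathcal M$ that halts on input $(\pi,\nu)$ if and only if $g(\pi)<\nu$ (see \cite{Minsky}).

\medskip\noindent\emph{The machine.} It has the following parts, which act simultaneously.
\begin{itemize}
\item The \emph{clock} has registers $z$ and $v$, and $v$ never changes. If $z\neq\theta$, the step replaces $z$ by $\varphi_0(z)$. If $z=\theta$, the step replaces $z$ by $v$ and is called a \emph{$0$-signal}.
\item For $1\leq j\leq h$, \emph{level $j$} has registers $(x_j,y_j)$. In a step that is not a $(j-1)$-signal, it performs one step of the increment routine, or waits if the routine is finished. A $(j-1)$-signal is permitted only if the routine is finished. It restarts the routine, and it is also called a \emph{$j$-signal} if the routine overflowed.
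\item There are four \emph{phases}. The clock and the levels work in phases 1, 2 and 3, and are frozen in phase 4. The phase changes only at $h$-signals: each of these is the last step of its phase, and the next phase follows.
\item An \emph{output} register takes an arbitrary value at each $0$-signal of phase 1. In all other steps it is set to zero.
\item In phase 2 the counters of $\mathcal M$ are initialized. In phase 3 its two input counters count the steps and the $0$-signals respectively. In phase 4, $\mathcal M$ is run. There is no move from its halting state.
\end{itemize}
Let $F$ be the associated system. Let $b_i$ be the maximum, over all runs, of the number of $0$-signals of phase 1 among the first $i$ steps. The output register is never read, and all other new values are algebraic over old ones. Hence $b_i\leq d_i(F)\leq b_i+O(1)$. As $g(i)=o(i)$, it remains to show that $1+b_i\asymp g(i)$.

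\medskip\noindent\emph{The upper bound.} Consider a run with at least two $0$-signals in phase 1, and let $\pi_0$ be the distance between the first two. We claim that for each $j\leq h$ there is a period $\pi_j$, a multiple of $\pi_{j-1}$ if $j\geq1$, with two properties:
\begin{itemize}
\item The second $j$-signal occurs at most $2(\pi_1+\ldots+\pi_j)$ steps after the second $0$-signal.
\item From then on, as long as phase 4 has not begun, $j$-signals occur exactly every $\pi_j$ steps.
\end{itemize}
Note that phase 4 cannot begin before there have been three signals of every level. For $j=0$ the claim holds because the clock is deterministic. Assume it for $j-1$. Between any two consecutive $(j-1)$-signals, the increment routine of level $j$ is executed from beginning to end. So from the first $(j-1)$-signal on, $x_j$ holds a word of some fixed length $l_j$ at each of these signals. Among the $(j-1)$-signals from the second one on, exactly every $2^{l_j}$-th is then a $j$-signal. Only the first $(j-1)$-signal can be an additional $j$-signal. The claim follows with $\pi_j=2^{l_j}\pi_{j-1}$.

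Thus the run passes through all four phases. Phase 3 has $\pi=\pi_h$ steps and contains $\nu=\pi/\pi_0$ many $0$-signals. Since the run is infinite, $\mathcal M$ does not halt, so $\nu\leq g(\pi)$. By the claim, the number of $0$-signals of phase 1 among the first $i$ steps is at most
$$\min(1+i\nu/\pi,\ 2+2h\nu).$$
If $i\geq\pi$, then $\nu\leq g(i)$. If $i<\pi$, then $\nu\leq g(\pi)\leq\lceil\pi/i\rceil g(i)\leq2\pi g(i)/i$. In both cases the minimum is at most $2+2hg(i)$. Hence $b_i=O(g(i))$.

\medskip\noindent\emph{The lower bound.} Let $i$ be large. Choose $\nu=2^\lambda$ with $\nu\leq g(i)<2\nu$, and put $\pi_0=\lceil i/\nu\rceil$. Then $i\leq\pi_0\nu\leq2i$, and $\pi_0$ is at least a positive constant times $\log^{[h-1]}i$. Define
$$l_j=\min\big(\lfloor\pi_{j-1}/2\rfloor-2,\ \lambda-l_1-\ldots-l_{j-1}\big),\qquad\pi_j=2^{l_j}\pi_{j-1}\qquad(1\leq j\leq h).$$
We have $l_1+\ldots+l_h=\lambda$. Otherwise every minimum is attained by its first entry, so that $\pi_j\geq2^{\pi_{j-1}/2}$. For large $i$ this gives $\pi_j\geq4\log^{[h-j]}i$ for $1\leq j\leq h$, by induction. Then $\pi_h\geq4i$, which contradicts $\pi_h<\pi_0\nu\leq2i$.

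Start in phase 1, with $z=v$ holding $0^{\pi_0-1}$, with $x_j$ holding $0^{l_j}$, and with every level at the beginning of its routine. Since $2l_j+3<\pi_{j-1}$, every routine can be finished in time. Each of the first three phases then has $\pi_0\nu$ steps. As $\nu\leq g(i)\leq g(\pi_0\nu)$, the machine $\mathcal M$ does not halt, and we obtain a run. It shows that
$$b_i\geq\lfloor i/\pi_0\rfloor\geq\lfloor\nu/2\rfloor\geq g(i)/4-1.$$
This proves (i).
\end{proof}

A real number is called upper semicomputable if it is the infimum of a computable sequence of rational numbers.

\begin{cor}
Let $\alpha\geq0$. There is a finite system $F$ over $k$ with $1+e_i(F)\asymp i^\alpha$ if and only if $\alpha<1$ and $\alpha$ is upper semicomputable.
\end{cor}
\begin{proof}
If $\alpha$ has these properties, apply Theorem~\ref{theo:types} with $g'(i)=\lfloor i^\alpha\rfloor+1$. Conversely, $e_i(F)=o(i)$ forces $\alpha<1$. Take $g'$ as in the theorem, and an integer $C$ with $Cg'(i)\geq i^\alpha$ for all $i$. Then $\alpha=\inf_{i\geq2}\log_2(Cg'(i))/\log_2i$ is upper semicomputable.
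\end{proof}

In view of Example~\ref{ex:infinite}, one may ask whether the same conditions describe the dimension sequences of finite systems up to a bounded additive error. They do not. Let $\mathcal C\subseteq\N$ be the set of numbers whose ternary digits are all $0$ or $2$, and put $f(N)=|\mathcal C\cap[0,N)|$. For $N\leq3^J$, the number $2^{-J}f(N)$ is the value of the Cantor function at $3^{-J}N$. So $f$ is subadditive by \cite{Dobos}. It is also non-decreasing, computable and $O(N^{\log_32})$.

\begin{prop}\label{prop:cantor}
No finite system $F$ satisfies $d_i(F)=f(i)+O(1)$.
\end{prop}
\begin{proof}
Suppose that $F$ does. The reductions of Section~\ref{sec:rate} preserve this property. We use the notation of that section with $n'=n$, noting that $d=0$. Let $N=3^J$, and let $P$ be the path of length $N$ defined by a solution that attains $d_N(F)$. Each $P[s,t]$ lies in the variety defined by $[F][t-s]$. Hence there is a constant $C$, independent of $J$, with
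$$\rho(P)\geq f(N)-C,\qquad\rho(P[s,t])\leq f(t-s)+C.$$
By the symmetry of $\mathcal C$ we have $f(t)+f(N-t)=f(N)$. With (\ref{eq:rho}) this gives $f(t)-2C\leq E(t)\leq f(t)+C$.

Fix $\kappa$ with $2^\kappa>3C+m$, assume $J\geq\kappa$, and put $T=3^\kappa\mathcal C\cap[0,N)$. From one element of $T$ to the next, $f$ increases by $2^\kappa$. So $T$ is rising, and $|T|=2^{J-\kappa}$.

Put $Z_0=X$. Given $Z_l$, let $D_l=\max(1,\deg Z_l)$ and choose $j_l$ with $2^{j_l-\kappa}>(m+1)D_l$. Let $Z_{l+1}$ be obtained from Lemma~\ref{lemma:drop} with $D=D_l$ and $G=3^{j_l}$. Then $Z_{m+1}=\emptyset$. These choices do not depend on $J$, so we may assume $J\geq j_0,\ldots,j_m$. The set $T$ is covered by $2^{J-j_l}$ intervals of $3^{j_l}$ consecutive integers. Lemma~\ref{lemma:drop} therefore gives
$$2^{J-\kappa}=|T|\leq\sum_{l=0}^mD_l2^{J-j_l}<2^{J-\kappa},$$
a contradiction.
\end{proof}

\begin{thebibliography}{CWZZ26}

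\bibitem[CWZZ26]{CWZZ} E.~Chen, Y.~Wang, X.~Zhang, and X.~Zhou. Mean dimension of projective subshifts defined by linear sections. arXiv:2612.32682.

\bibitem[Dob96]{Dobos} J.~Dobo\v{s}. The standard Cantor function is subadditive. \emph{Proc. Amer. Math. Soc.}, 124:3425--3426, 1996.

\bibitem[EG21]{EG} N.~Elizarov and D.~Grigoriev. A tropical version of Hilbert polynomial (in dimension one). arXiv:2111.14742.

\bibitem[FMS16]{FMS} A.~Ferraguti, G.~Micheli, and R.~Schnyder. On sets of irreducible polynomials closed by composition. arXiv:1604.05223.

\bibitem[Gro99]{Gromov} M.~Gromov. Topological invariants of dynamical systems and spaces of holomorphic maps.~I. \emph{Math. Phys. Anal. Geom.}, 2:323--415, 1999.

\bibitem[HBM17]{HBM} D.~R. Heath-Brown and G.~Micheli. Irreducible polynomials over finite fields produced by composition of quadratics. arXiv:1701.05031.

\bibitem[Hei83]{Heintz} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

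\bibitem[HM10]{HM} M.~Hochman and T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.}, 171:2011--2038, 2010.

\bibitem[Hru04]{Hr} E.~Hrushovski. The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.

\bibitem[Lev08]{Levin} A.~Levin. \emph{Difference algebra}. Springer, 2008.

\bibitem[Mey11]{Mey} T.~Meyerovitch. Growth-type invariants for $\mathbb{Z}^d$ subshifts of finite type and arithmetical classes of real numbers. \emph{Invent. Math.}, 184:567--589, 2011.

\bibitem[Min67]{Minsky} M.~Minsky. \emph{Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem[OPS20]{OPS} A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Effective difference elimination and Nullstellensatz. \emph{J. Eur. Math. Soc.}, 22:2419--2452, 2020.

\bibitem[PSW20]{PSW} G.~Pogudin, T.~Scanlon, and M.~Wibmer. Solving difference equations in sequences: universality and undecidability. \emph{Forum Math. Sigma}, 8:e33, 2020.

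\bibitem[Wib20]{W} M.~Wibmer. On the dimension of systems of algebraic difference equations. arXiv:2004.01596.

\end{thebibliography}

\end{document}
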